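\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\qedbox}{\mbox{}\nolinebreak\hfill$\square$\medbreak\par}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}

\begin{document}
\title{Zariski decompositions of cycles and real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper disproves a conjecture of Fulger and Lehmann on the negative parts of Zariski decompositions of cycle classes. There are counterexamples as soon as the dimension and the codimension of the cycles are both at least $2$. We also show that a big class can have infinitely many Zariski decompositions, and that it need not have a smallest positive part.

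Let $X$ be a smooth complex projective variety of dimension $n$ and let $0<k<n$. We write $N_k(X)_{\mathbb Z}$ for the group of $k$-cycles modulo numerical equivalence, and $N_k(X)=N_k(X)_{\mathbb Z}\otimes\mathbb R$. Subvarieties are always irreducible. Their classes generate a closed convex cone $\Eff_k(X)$, whose elements are called {\it pseudo-effective} and whose interior points are called {\it big}. The {\it movable} cone is the closed convex cone generated by the members of irreducible families of subvarieties which dominate $X$.

For $\alpha\in N_k(X)_{\mathbb Z}$, the {\it mobility count} $\mc(\alpha)$ is the largest integer $b$ such that $b$ general points of $X$ lie on an effective cycle of class $\alpha$. It is $0$ if $\alpha$ is not effective. The {\it mobility} of $\alpha$ is
$$\mob(\alpha)=\limsup_{m\to\infty}\frac{\mc(m\alpha)}{m^{p}/n!},\qquad p:=\frac{n}{n-k}.$$
This generalization of the volume of a divisor was suggested in \cite{DELV} and developed by Lehmann, who proved the following.

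\begin{theo}\label{lehmann} (\cite{L}) The mobility extends to a continuous function $N_k(X)\rightarrow\mathbb R_{\geq0}$, positively homogeneous of degree $p$. A class is big if and only if its mobility is positive.
\end{theo}

The positive part of a big divisor on a surface has the same volume as the divisor. Fulger and Lehmann take this property as a definition.

\begin{Defi} (\cite{FL}) A {\rm Zariski decomposition} of a big class $\alpha\in N_k(X)$ is an expression
$$\alpha=P+N,$$
where $P$ is movable, $N$ is pseudo-effective and $\mob(P)=\mob(\alpha)$. One calls $P$ a {\rm positive part} and $N$ a {\rm negative part} of $\alpha$.
\end{Defi}

They prove that such decompositions always exist, and extend the notion to the boundary of $\Eff_k(X)$ by taking limits. For divisors one recovers the decompositions of Zariski \cite{Z} and Nakayama \cite{N}. These are unique, and their negative parts are effective and rigid. As a substitute for this rigidity in higher codimension, Fulger and Lehmann propose the following statement.

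\begin{conj}\label{conjFL} (\cite{FL}, Section 5) Any negative part of a pseudo-effective class on $X$ is the push-forward of a pseudo-effective class on a closed subscheme $Z\subsetneq X$.
\end{conj}

Our main result is that this fails in all the intermediate dimensions.

\begin{theo}\label{main} Let $2\leq k\leq n-2$ and let $X=E^n$, where $E$ is any complex elliptic curve. There exist a big class $P\in N_k(X)$ and a nonzero pseudo-effective class $N$ with the following properties.
\begin{enumerate}
\item One has $\mob(P+tN)=\mob(P)$ for all $t\geq0$. The big class $\alpha=P+N$ has the infinitely many Zariski decompositions
$$\alpha=(P+tN)+(1-t)N,\qquad 0\leq t\leq1.$$
\item No nonzero negative part of $\alpha$ is the push-forward of a pseudo-effective class on a closed subscheme $Z\subsetneq X$.
\end{enumerate}
In particular, Conjecture \ref{conjFL} is false.
\end{theo}

\begin{rema}{\rm Thanks to translations, every pseudo-effective class on an abelian variety is movable. This is why $\alpha$ also has the trivial decomposition, given by $t=1$. Our examples therefore leave open the weaker assertion that every class has {\it at least one} negative part coming from a proper subscheme.}
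\end{rema}

The class $P$ of Theorem \ref{main} is found by a compactness argument, and we do not know whether it can always be taken rational. For surfaces in a suitable fourfold the picture is more precise.

\begin{theo}\label{fourfold} Let $X$ be an abelian fourfold such that $\End(X)\otimes\mathbb Q$ is a real quadratic field. There are nef classes $u,v$ such that $\Eff_2(X)$ is the simplicial cone
$$\{xu^2+yuv+zv^2,\ x,y,z\geq0\},$$
and constants $\mu,\Lambda>0$ such that, on this cone,
\begin{eqnarray}\label{formula}
\mob(xu^2+yuv+zv^2)\leq\mu y^2,\quad\mbox{with equality if }xz\geq\Lambda y^2.
\end{eqnarray}
Furthermore:
\begin{enumerate}
\item Conjecture \ref{conjFL} fails for a Zariski decomposition $\alpha=P+N$ in which the three classes are integral.
\item Some big integral class has two positive parts $P_1,P_2$ such that, for no positive part $Q$, are $P_1-Q$ and $P_2-Q$ both pseudo-effective.
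\end{enumerate}
\end{theo}

By the last statement, uniqueness cannot be restored by asking for the smallest positive part.

We end this introduction by describing the method and its sources. The Hodge--Riemann relations on a subvariety impose inequalities on its class, and these inequalities are not preserved by sums. Huh \cite{H} used this fact to describe the classes of subvarieties in a product of two projective spaces, and Babaee and Huh \cite{BH} used it to obstruct the approximation of positive currents. It does not bound the mobility directly, since the mobility takes reducible cycles into account.

We get around this by moving each component of a cycle with a different automorphism of $X$, which does not lower the number of points that one can interpolate. The automorphisms are the units of a totally real field, used as in classical reduction theory. In Section \ref{secred} we introduce a linear form $\ell$ on $N_k(X)$ which vanishes on a nonzero pseudo-effective class $N$. The Hodge inequalities show that, up to a unit, $\ell$ nevertheless bounds the degree of every subvariety. It follows in Section \ref{secmob} that the mobility attains a maximum on the unbounded set $\{\ell=1\}$, and it is then constant on the half-line of direction $N$ issuing from a maximum point. In Section \ref{secsupp} we show that the classes killed by $\ell$ are carried by linear foliations with dense leaves, so that they cannot come from a proper subscheme.

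\section{Reduction of subvarieties by units}\label{secred}

In this section we define $X$ and $\ell$, and prove that every subvariety can be moved by an automorphism into a position where $\ell$ controls its degree.

Let $(X,\omega)$ be a polarized abelian variety of dimension $n$. We identify real cohomology classes on $X$ with translation invariant forms. Let $F\subset\End(X)\otimes\mathbb Q$ be a totally real field of degree $d$, containing the identity and fixed pointwise by the Rosati involution. Denote its real embeddings by $\sigma_1,\ldots,\sigma_d$.

As $H_1(X,\mathbb Q)$ is an $F$-vector space, the Lie algebra $T=H_1(X,\mathbb R)$ of $X$ splits as
$$T=T_1\oplus\ldots\oplus T_d,$$
where $T_i$ is a complex subspace of dimension $n/d$ on which $F$ acts through $\sigma_i$. The elements of $F$ are self-adjoint, so the $T_i$ are mutually orthogonal and
$$\omega=\theta_1+\ldots+\theta_d,$$
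where $\theta_i$ is a semi-positive $(1,1)$-form with kernel $\bigoplus_{j\neq i}T_j$. For every $a\in F$, the form $\sum_i\sigma_i(a)\theta_i$ is a rational divisor class (see \cite{BL}, 5.2). Hence the $\theta_i$ are nef real divisor classes.

We shall be in one of the following two cases.
\begin{itemize}
\item[(A)] $n\geq5$, $d=n$ and $2\leq k\leq n-2$. We put
$$u=\theta_1+\ldots+\theta_k,\qquad v=\theta_{k+1}+\ldots+\theta_n,\qquad \Phi=\omega^k-u^k.$$
\item[(B)] $n=4$, $d=2$ and $k=2$. We put
$$u=\theta_1,\qquad v=\theta_2,\qquad\Phi=uv.$$
\end{itemize}

\begin{rema}\label{powers}{\rm Both cases occur on the powers of any elliptic curve $E$. Choose a totally real field $F$ of degree $d$, with ring of integers $\mathcal O_F$, and write $E^n=E^{n/d}\otimes_{\mathbb Z}\mathcal O_F$. The product polarization on $E^{n/d}$, tensored with the positive definite form $\operatorname{Tr}_{F/\mathbb Q}(ab)$, is a polarization for which $F$ is self-adjoint.}
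\end{rema}

In both cases $\omega=u+v$, the form $u$ has rank $k$, and $v$ has rank $n-k$. For $\gamma\in N_k(X)$ we set
$$\deg\gamma=\gamma\cdot\omega^k,\qquad\ell(\gamma)=\gamma\cdot\Phi,\qquad a_j(\gamma)=\gamma\cdot u^{k-j}v^j.$$
Thus $\deg=\sum_j\binom kj a_j$. We have $\ell=\deg-a_0$ in case (A) and $\ell=a_1$ in case (B). On $\Eff_k(X)$ the $a_j$ are nonnegative, so $0\leq\ell\leq\deg$. The degree of a subvariety is a positive integer.

The class
\begin{eqnarray}\label{classN}N:=v^{n-k}\end{eqnarray}
is pseudo-effective, being a product of nef classes. As $v^{n-k+1}=0$, it satisfies
\begin{eqnarray}\label{propN}\deg N=u^kv^{n-k}>0,\qquad\ell(N)=0.\end{eqnarray}
So $\ell$ does not bound the degree on $\Eff_k(X)$. For subvarieties, however, we have the following result.

\begin{prop}\label{reduction} There is a constant $C>0$ such that, for every $k$-dimensional subvariety $V\subset X$, some automorphism $g$ of $X$ satisfies
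$$\ell(g(V))\leq\ell(V),\qquad\deg g(V)\leq C\,\ell(V).$$
\end{prop}

The irreducibility of $V$ is used through the next lemma.

\begin{lemm}\label{hodge} Let $V\subset X$ be a $k$-dimensional subvariety and let $a_j=a_j(V)$. Then
$$a_0^{j-1}a_j\leq a_1^j\qquad\mbox{for }2\leq j\leq k.$$
\end{lemm}
{\bf Proof.} The Hodge index theorem implies the Khovanskii--Teissier inequalities (\cite{PAG}, Section 1.6): for nef real divisor classes $\alpha_1,\ldots,\alpha_j,\beta_1,\ldots,\beta_{k-j}$ on an irreducible projective variety of dimension $k$, one has
$$(\alpha_1\cdots\alpha_j\cdot\beta_1\cdots\beta_{k-j})^j\geq\prod_{i=1}^j(\alpha_i^j\cdot\beta_1\cdots\beta_{k-j}).$$
Apply this on $V$, with $\alpha_1=v$ and all the other classes equal to $u$.
\qedbox

{\bf Proof of Proposition \ref{reduction}.} Let $U$ be the group of units of the order $F\cap\End(X)$. Each $\epsilon\in U$ is an automorphism of $X$, and
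$$\epsilon^*\theta_i=\sigma_i(\epsilon)^2\theta_i.$$
By Dirichlet's unit theorem, the vectors $(\log\sigma_i(\epsilon)^2)_i$ form a cocompact lattice in the hyperplane $\sum_ix_i=0$ of $\mathbb R^d$. We write $a_j$ and $\ell$ for $a_j(V)$ and $\ell(V)$.

\medskip

{\it Case (A).} By cocompactness, there is $R\geq1$ with the following property: given positive numbers $t_1,\ldots,t_n$ with product $1$, some $\epsilon\in U$ satisfies $\sigma_i(\epsilon)^2\leq Rt_i$ for all $i$. For $s>0$, take $t_i=s^{-(n-k)/n}$ if $i\leq k$ and $t_i=s^{k/n}$ if $i>k$. We get a unit $\epsilon_s$ such that, as $(1,1)$-forms,
$$0\leq\epsilon_s^*\omega\leq R\,s^{-(n-k)/n}(u+sv).$$
Integrating the $k$-th powers over $V$ gives
\begin{eqnarray}\label{first}
\deg\epsilon_s(V)\leq R^ks^{-e}\sum_{j=0}^k\binom kj s^ja_j,\qquad e:=\frac{k(n-k)}{n}.
\end{eqnarray}
Note that $e>1$, because $k(n-k)\geq2(n-2)>n$.

Assume that $a_0\geq s\ell$. Then $a_0>0$, since $a_0+\ell=\deg V>0$. Also $a_1\leq\ell\leq a_0/s$, so Lemma \ref{hodge} gives $a_j\leq a_0s^{-j}$ for all $j$. Inequality (\ref{first}) becomes
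\begin{eqnarray}\label{second}
\deg\epsilon_s(V)\leq(2R)^ks^{-e}a_0.
\end{eqnarray}
If $\ell$ were zero, (\ref{second}) would hold for all $s$ and would produce subvarieties of degree less than $1$. Hence $\ell>0$.

Put $s_0=(2R)^{k/(e-1)}$ and $C=s_0+1$. If $a_0\leq s_0\ell$, then $\deg V\leq C\ell$ and we take for $g$ the identity. Otherwise we take $g=\epsilon_s$ with $s=a_0/\ell>s_0$. By (\ref{second}),
$$\ell(g(V))\leq\deg g(V)\leq(2R)^ks^{1-e}\,\ell\leq\ell,$$
which gives both inequalities.

\medskip

{\it Case (B).} There is a unit $f\in U$ such that
\begin{eqnarray}\label{unit}
f^*u=\lambda u,\qquad f^*v=\lambda^{-1}v,\qquad\lambda>1.
\end{eqnarray}
For $j\in\mathbb Z$, the values of the three linear forms $a_0,a_1,a_2$ on $f^j(V)$ are
$$\lambda^{2j}a_0,\qquad a_1,\qquad\lambda^{-2j}a_2.$$
In particular $\ell(f^j(V))=\ell(V)$. Lemma \ref{hodge} gives $a_0a_2\leq a_1^2$. If $a_1$ were zero, then $a_0$ or $a_2$ would be zero, and some $f^j(V)$ would have degree less than $1$. Hence $a_1>0$.

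If $a_0>0$, choose $j$ such that $a_1\leq\lambda^{2j}a_0<\lambda^2a_1$. Then
$$\lambda^{-2j}a_2\leq\frac{a_1^2}{\lambda^{2j}a_0}\leq a_1.$$
If $a_0=0$, choose $j$ large enough that $\lambda^{-2j}a_2\leq a_1$. Either way $\deg f^j(V)\leq(\lambda^2+3)a_1$, and we may take $C=\lambda^2+3$.
\qedbox

\section{A sharp upper bound for the mobility}\label{secmob}

We keep the notation of Section \ref{secred}. If $\Psi$ is an invariant real $2k$-form, there is a constant $c_\Psi$ such that $|\Psi|\leq c_\Psi\,\omega^k$ on every complex $k$-plane of $T$. Applying this to the classes of cycles of codimension $k$, we see that the subsets of $\Eff_k(X)$ of bounded degree are bounded, and that nonzero pseudo-effective classes have positive degree. With $C$ as in Proposition \ref{reduction}, the set
$$K=\{\gamma\in\Eff_k(X),\ \ell(\gamma)\leq1,\ \deg\gamma\leq C\}$$
is therefore compact. It contains all small enough positive multiples of any big class. By Theorem \ref{lehmann}, the number
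$$M:=\max_{\gamma\in K}\mob(\gamma)$$
exists and is positive.

We will use the following monotonicity property:
\begin{eqnarray}\label{mono}
\mob(\alpha+\gamma)\geq\mob(\alpha)\qquad\mbox{for }\gamma\in\Eff_k(X).
\end{eqnarray}
It is clear from the definition when $\alpha$ is integral and $\gamma$ is the class of an effective cycle. The general case follows by homogeneity and continuity.

\begin{theo}\label{bound} Every pseudo-effective class $\alpha$ satisfies
$$\mob(\alpha)\leq M\,\ell(\alpha)^p.$$
\end{theo}

Let us first draw the consequences for Zariski decompositions. We say that a big class is {\it optimal} if it achieves equality in Theorem \ref{bound}.

\begin{coro}\label{optimal}
\begin{enumerate}
\item There exists an optimal class.
\item Let $P$ be optimal and let $\gamma$ be a pseudo-effective class with $\ell(\gamma)=0$. Then $P+\gamma$ is optimal, and $P$ is a positive part of it.
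\item Every negative part $\gamma$ of an optimal class satisfies $\ell(\gamma)=0$.
\end{enumerate}
\end{coro}
{\bf Proof.} 1) Let $P\in K$ be such that $\mob(P)=M$. It is big since $M>0$, and it is optimal since
$$M=\mob(P)\leq M\ell(P)^p\leq M.$$

2) The class $P+\gamma$ is big. By (\ref{mono}) and Theorem \ref{bound},
$$\mob(P)\leq\mob(P+\gamma)\leq M\ell(P+\gamma)^p=M\ell(P)^p=\mob(P).$$
So equality holds throughout. The class $P$ is movable, because the translates of any subvariety cover $X$.

3) Let $\alpha=P+\gamma$ be a Zariski decomposition of an optimal class. Then
$$M\ell(\alpha)^p=\mob(\alpha)=\mob(P)\leq M\ell(P)^p,$$
so $\ell(\gamma)\leq0$. On the other hand $\ell(\gamma)\geq0$, as $\gamma$ is pseudo-effective.
\qedbox

The proof of Theorem \ref{bound} rests on Proposition \ref{reduction} and on two lemmas about mobility counts. They are variants of basic arguments of \cite{L}, and we prove them below.

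\begin{lemm}\label{components} Let $\beta\in N_k(X)_{\mathbb Z}$ be such that $\mc(\beta)\geq b\geq1$. There are subvarieties $V_1,\ldots,V_r$, not necessarily distinct, such that $\beta=\sum_i[V_i]$ and
$$\mc\Big(\sum_i[g_i(V_i)]\Big)\geq b$$
for all automorphisms $g_1,\ldots,g_r$ of $X$.
\end{lemm}

\begin{lemm}\label{semicont} Let $m$ run through an infinite set of positive integers, and let $\beta_m\in N_k(X)_{\mathbb Z}$ be classes such that $\beta_m/m$ converges to $\beta$. Then
$$\limsup_m\frac{\mc(\beta_m)}{m^p/n!}\leq\mob(\beta).$$
\end{lemm}

{\bf Proof of Theorem \ref{bound}.} By continuity and homogeneity, we may assume that $\alpha$ is big and integral. Let $m$ run through a sequence of integers along which $\mc(m\alpha)\geq 1$ and $n!\,\mc(m\alpha)/m^p$ tends to $\mob(\alpha)$.

Apply Lemma \ref{components} to $m\alpha$ with $b=\mc(m\alpha)$. For each of the resulting subvarieties $V_i$, choose $g_i$ as in Proposition \ref{reduction}. The effective class $\beta_m=\sum_i[g_i(V_i)]$ satisfies
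$$\mc(\beta_m)\geq\mc(m\alpha),\qquad\ell(\beta_m)\leq m\,\ell(\alpha),\qquad\deg\beta_m\leq Cm\,\ell(\alpha).$$
Thus $\beta_m/m$ lies in the compact set $\ell(\alpha)K$. After extracting a subsequence, it converges to some $\beta\in\ell(\alpha)K$. By Lemma \ref{semicont},
$$\mob(\alpha)\leq\mob(\beta)\leq M\ell(\alpha)^p.$$
\qedbox

{\bf Proof of Lemma \ref{components}.} For an effective integral class $\gamma$ and a finite set $B$, let $S_B(\gamma)\subset X^B$ be the set of tuples of points which lie on a common effective cycle of class $\gamma$. These cycles are parameterized by a projective Chow variety, so $S_B(\gamma)$ is Zariski closed. Hence $\mc(\gamma)\geq|B|$ if and only if $S_B(\gamma)=X^B$.

Take $B=\{1,\ldots,b\}$. Subvarieties of bounded degree have finitely many classes, so there are finitely many ways of writing $\beta$ as a sum $\sum_i[V_i]$ of classes of subvarieties. The variety $X^B=S_B(\beta)$ is thus a finite union of closed subsets of the form
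$$\prod_iS_{B_i}([V_i]),\qquad\beta=\sum_i[V_i],\quad B=\bigsqcup_iB_i,$$
where some $B_i$ may be empty. As $X^B$ is irreducible, one of these subsets is the whole of $X^B$. For this one, $S_{B_i}([V_i])=X^{B_i}$ for every $i$.

Applying $g_i$, we get $S_{B_i}([g_i(V_i)])=X^{B_i}$. Given $b$ points of $X$, we can therefore pass an effective cycle of class $[g_i(V_i)]$ through those indexed by $B_i$. The sum of these cycles contains all $b$ points.
\qedbox

{\bf Proof of Lemma \ref{semicont}.} Let $\beta'$ be a rational class such that $\beta'-\beta$ is big, and let $q>0$ be an integer such that $q\beta'$ is integral. Put
$$\delta_m=\lceil m/q\rceil\,q\beta'-\beta_m\in N_k(X)_{\mathbb Z}.$$
We claim that $\delta_m$ is the class of an effective integral cycle for large $m$.

Choose subvarieties $Z_1,\ldots,Z_s$ whose classes generate the group $N_k(X)_{\mathbb Z}$ and span a cone containing $\beta'-\beta$ in its interior. For small $\eta>0$, the class $\beta'-\beta-\eta\sum_i[Z_i]$ is still interior to this cone. As $\delta_m/m$ tends to $\beta'-\beta$, we can write, for large $m$,
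$$\delta_m=\sum_ix_{i,m}[Z_i],\qquad x_{i,m}\in\mathbb R,\quad x_{i,m}\geq\eta m.$$
The classes $\delta_m-\sum_i\lfloor x_{i,m}\rfloor[Z_i]$ are integral and bounded, so they take finitely many values. They are therefore combinations of the $[Z_i]$ with integer coefficients bounded independently of $m$. As $\lfloor x_{i,m}\rfloor$ tends to infinity, the claim follows.

Consequently $\mc(\beta_m)\leq\mc(\lceil m/q\rceil\,q\beta')$ for large $m$. The upper limit in the statement is thus at most $\mob(q\beta')/q^p=\mob(\beta')$. We conclude by letting $\beta'$ tend to $\beta$ and using Theorem \ref{lehmann}.
\qedbox

\subsection{The case of a general fourfold with real multiplication}\label{secfour}

Assume here that $n=4$ and that $F=\End(X)\otimes\mathbb Q$ is a real quadratic field. The Rosati involution of any polarization is positive, hence trivial on $F$, so we are in case (B).

The real N\'eron--Severi space of $X$ is spanned by $u$ and $v$. By a theorem of Moonen and Zarhin \cite{MZ}, the Hodge classes on an abelian fourfold with this endomorphism algebra are polynomials in divisor classes. So $u^2,uv,v^2$ span $N_2(X)$. Put $c=u^2v^2>0$. As $u^3=v^3=0$, the class $\alpha=xu^2+yuv+zv^2$ satisfies
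$$\alpha\cdot v^2=cx,\qquad\ell(\alpha)=\alpha\cdot uv=cy,\qquad\alpha\cdot u^2=cz.$$
It follows that $u^2,uv,v^2$ form a basis. Since $u$ and $v$ are nef, it also follows that $\alpha$ is pseudo-effective exactly when $x,y,z\geq0$.

\begin{prop}\label{propformula} Formula (\ref{formula}) holds with $\mu=c^2M$ and $\Lambda=\lambda^2C^2$, where $\lambda$ is as in (\ref{unit}).
\end{prop}
{\bf Proof.} The inequality is Theorem \ref{bound}, with $p=2$. If $y=0$, it is an equality.

Let $P_0=Cu^2+uv+Cv^2$. For $\gamma\in K$, the coordinates of $c\gamma$ satisfy $y\leq1$ and $x+2y+z\leq C$, so $P_0-c\gamma$ is pseudo-effective. By (\ref{mono}) we get $\mob(P_0)\geq c^2M=\mu$. The mobility is invariant under automorphisms, so the classes
$$(f^j)^*P_0=C\lambda^{2j}u^2+uv+C\lambda^{-2j}v^2,\qquad j\in\mathbb Z,$$
also have mobility at least $\mu$.

Now let $y>0$ and $xz\geq\Lambda y^2$. Choose $j$ such that $C\lambda^{2j}y\leq x<C\lambda^{2j+2}y$. Then $z\geq\Lambda y^2/x>C\lambda^{-2j}y$. Hence $\alpha-y\,(f^j)^*P_0$ is pseudo-effective, and $\mob(\alpha)\geq\mu y^2$ by (\ref{mono}).
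\qedbox

\section{On the supports of the negative parts}\label{secsupp}

We return to the general setting of Section \ref{secred}, in either case (A) or case (B). The last ingredient in the proofs of our two theorems is the following.

\begin{prop}\label{support} Let $\gamma$ be a nonzero pseudo-effective class with $\ell(\gamma)=0$. Then $\gamma$ is not the push-forward of a pseudo-effective class on a closed subscheme $Z\subsetneq X$.
\end{prop}

Let $W=\ker v$ and $W'=\ker u$, so that $T=W\oplus W'$ and $\dim W=k$. Let $G$ be the Grassmannian of complex $k$-planes in $T$.

\begin{lemm}\label{planes} The form $\Phi$ is nonnegative on every $\Pi\in G$. It vanishes on $\Pi$ only if $\Pi=W$ in case (A), and only if $\Pi\in\{W,W'\}$ in case (B).
\end{lemm}
{\bf Proof.} Let $t_1,\ldots,t_k\in[0,1]$ be the eigenvalues of $v_{|\Pi}$ with respect to $\omega_{|\Pi}$. In the same basis, $u_{|\Pi}$ has eigenvalues $1-t_i$. The ratio $\Phi_{|\Pi}/\omega^k_{|\Pi}$ is
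$$1-\prod_i(1-t_i)\ \mbox{ in case (A)},\qquad\frac{t_1(1-t_2)+t_2(1-t_1)}{2}\ \mbox{ in case (B)}.$$
Both expressions are nonnegative. The first vanishes only if all the $t_i$ are $0$, which means that $\Pi=W$. The second vanishes only if $t_1=t_2=0$ or $t_1=t_2=1$, which means that $\Pi=W$ or $\Pi=W'$.
\qedbox

\begin{lemm}\label{dense} The image of each $T_i$ in $X$ is Zariski dense. In particular, so are the images of $W$ and $W'$.
\end{lemm}
{\bf Proof.} The Zariski closure of this image is an abelian subvariety. If it were different from $X$, there would be a nonzero linear form on $H_1(X,\mathbb Q)$ whose real extension vanishes on $T_i$. Write this form as $\operatorname{Tr}_{F/\mathbb Q}\circ\psi$, where $\psi:H_1(X,\mathbb Q)\rightarrow F$ is $F$-linear and nonzero. Its restriction to $T_i=H_1(X,\mathbb Q)\otimes_{F,\sigma_i}\mathbb R$ is $\psi\otimes_{F,\sigma_i}\mathbb R$. This is not zero, a contradiction.
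\qedbox

{\bf Proof of Proposition \ref{support}.} We use the classical fact that a closed current directed by a foliation comes from an invariant transverse measure (cf \cite{S}). In our linear situation it can be checked directly.

A $k$-dimensional subvariety $V\subset X$ defines a positive measure $\nu_V$ on $X\times G$, namely the image of the measure $\omega^k$ on $V_{reg}$ under the map $x\mapsto(x,T_{V,x})$. Its mass is $\deg V$. We extend this construction linearly to effective real cycles. A smooth real $2k$-form $\Psi$ on $X$ defines a continuous function $\widehat\Psi$ on $X\times G$ by the formula $(\Psi_x)_{|\Pi}=\widehat\Psi(x,\Pi)\,\omega^k_{|\Pi}$, and
$$\int_{X\times G}\widehat\Psi\,d\nu_V=\int_V\Psi.$$

Suppose that $\gamma$ is the push-forward of a pseudo-effective class on $Z\subsetneq X$. Then $\gamma$ is a limit of classes of effective real cycles $V_m$ supported on $Z$. The masses of the $\nu_{V_m}$ tend to $\deg\gamma>0$. As $X\times G$ is compact, a subsequence converges weakly to a nonzero positive measure $\nu$, which is supported on $Z\times G$.

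We have $\int\widehat\Phi\,d\nu=\ell(\gamma)=0$. By Lemma \ref{planes},
$$\nu=\rho\otimes\delta_W+\rho'\otimes\delta_{W'},$$
where $\rho$ and $\rho'$ are positive measures supported on $Z$. The second term is absent in case (A).

Let $w\in W$, seen as an invariant real vector field, and let $h$ be a smooth real function on $X$. The form
$$\Psi=dh\wedge\iota_w(u^k)$$
is exact, because $\iota_w(u^k)$ has constant coefficients. Its integral over each $V_m$ is therefore zero, and so $\int\widehat\Psi\,d\nu=0$. On the plane $W$, where $u=\omega$, the form $\Psi$ restricts to $(\partial_wh)\,\omega^k$. On $W'=\ker u$ it restricts to zero. Hence
$$\int_X\partial_wh\;d\rho=0\qquad\mbox{for all }h\mbox{ and all }w\in W.$$
This says that $\rho$ is invariant under the translations by $W$. If $\rho\neq0$, then $Z$ contains a translate of the image of $W$, which contradicts Lemma \ref{dense}. So $\rho=0$. In case (B), exchanging $u$ and $v$ shows that $\rho'=0$ as well. Thus $\nu=0$, a contradiction.
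\qedbox

{\bf Proof of Theorem \ref{main}.} By Remark \ref{powers}, the variety $X=E^n$ can be put in case (A) if $n\geq5$, and in case (B) if $n=4$. Let $P$ be an optimal class, which exists by Corollary \ref{optimal}, 1), and let $N$ be the class (\ref{classN}). By (\ref{propN}) and Corollary \ref{optimal}, 2), the classes $P+tN$, $t\geq0$, are all optimal and have the same mobility. They are movable, so the first statement follows.

As $\alpha=P+N$ is optimal, each of its negative parts is killed by $\ell$, by Corollary \ref{optimal}, 3). The second statement then follows from Proposition \ref{support}.
\qedbox

{\bf Proof of Theorem \ref{fourfold}.} The description of the cone and formula (\ref{formula}) were proved in Section \ref{secfour}. Write $F=\mathbb Q(\sqrt D)$. The divisor classes $u+v$ and $\sqrt D\,(u-v)$ are rational. Taking their squares, we see that $uv$ and $u^2+v^2$ are rational.

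1) Let $t$ be a positive integer with $t^2\geq\Lambda$. The class $P=uv+t(u^2+v^2)$ is optimal by (\ref{formula}), and $\ell(u^2+v^2)=0$. By Corollary \ref{optimal}, 2), the class $u^2+v^2$ is a negative part of $P+u^2+v^2$. By Proposition \ref{support}, it violates Conjecture \ref{conjFL}. Multiplying the three classes by a suitable positive integer makes them integral.

2) With $t$ as above, let $\alpha=tu^2+uv+tv^2$. By (\ref{formula}), the classes
$$P_1=tu^2+uv+\frac\Lambda t\,v^2,\qquad P_2=\frac\Lambda t\,u^2+uv+tv^2$$
have mobility $\mu=\mob(\alpha)$, so they are positive parts of $\alpha$. Let $Q$ be a class such that $P_1-Q$ and $P_2-Q$ are pseudo-effective. Comparing coordinates and using (\ref{mono}), we get
$$\mob(Q)\leq\mob\Big(uv+\frac\Lambda t\,(u^2+v^2)\Big).$$
When $t$ tends to infinity, the right hand side tends to $\mob(uv)$ by Theorem \ref{lehmann}. This limit is zero, because $uv$ is not big. For large $t$ we thus have $\mob(Q)<\mu$ for every such $Q$, so that $Q$ is not a positive part of $\alpha$. A positive integral multiple of $\alpha$ has the required property.
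\qedbox

\begin{rema}{\rm For curves and divisors, the exponent $e$ of (\ref{first}) is $(n-1)/n<1$ and the proof of Proposition \ref{reduction} breaks down, in agreement with the uniqueness of Nakayama's decomposition. Surfaces in a fourfold give the critical value $e=1$. This is why case (B) requires a unit which preserves $\ell$ exactly.}
\end{rema}

\end{document}
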